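\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}

\title{Finite reflection groupoids of rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study simplicial arrangements of $n$ lines in the real projective plane
without any integrality assumption. Apart from near-pencils and regular
arrangements, no line of the plane contains $\ve n/k$ vertices of multiplicity
at least $k$, once $k$ is large in terms of $\ve$. It follows that
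Gr\"unbaum's finiteness conjecture holds for arrangements whose defining
linear forms have additive structure. In particular, the finiteness theorem for
Weyl groupoids of rank three extends to real Cartan matrices, provided that
the subsystems of type $B_2$ are normalized in a bounded number of ways.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement of lines in the real projective plane is simplicial if all its
chambers are triangles \cite{Mel}. Three infinite families are known: the
near-pencils and two families attached to regular polygons. All other examples
are called sporadic, and Gr\"unbaum's conjecture, in its asymptotic form, says
that there are only finitely many of them, see \cite{Gru,PT}. For a long time
the largest known one had $37$ lines. Recently Silva \cite{Sil} found one with
$51$ lines.

Many sporadic arrangements come from Weyl groupoids. Cuntz and Heckenberger
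\cite{CH12} showed by a computer calculation that there are $55$ irreducible
finite root systems of Weyl groupoids of rank three, and they noted that the
calculation does not explain the range of the solutions. These root systems are
the crystallographic arrangements of \cite{C11}. The classification was
completed in all ranks in \cite{CH15}, and Cuntz \cite{C21} later proved the
finiteness without a computer. In order to reach further simplicial
arrangements, reflection groupoids with non-integral Cartan matrices were
introduced in \cite{CH11}, see also \cite{CHJ}. To our knowledge no finiteness
theorem for them is known in rank three. The proofs in \cite{CH12,C21} use that
the roots lie in a lattice and fill convex subsets of it, and nothing of this
kind is available over $\RR$.

For general simplicial arrangements the conjecture is known under restrictions
of a different nature. Cuntz and M\"ucksch \cite{CM} classified the
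supersolvable ones. Panov and Tahar \cite{PT} settled the case of a linear
number of double points, using the structure theorem of Green and Tao
\cite{GT}. Cuntz \cite{C26} bounded the number of directions of certain
periodic simplicial arrangements.

In this paper we give a reason for finiteness which does not involve a lattice.
Theorem~\ref{th:line} holds for every sporadic arrangement of $n$ lines: if $k$
is large in terms of $\ve$, then each line of the plane contains fewer than
$\ve n/k$ vertices of multiplicity at least $k$. Here $k$ does not have to grow
with $n$. Together with Freiman's theorem this gives Theorem~\ref{th:add}:
however one scales the linear forms defining a large sporadic arrangement, no
set of $O(n)$ vectors contains a positive proportion of their pairwise sums.
Configurations taken from a lattice, or from the projection of a lattice of
higher rank, are a standard source of arrangements with quadratically many
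multiple points. The theorem says that they cannot produce a new infinite
family, not even after adding a comparable number of arbitrary lines. Finally,
Theorem~\ref{th:roots} bounds the number of roots of a finite irreducible root
system of rank three with real Cartan matrices. The only normalization concerns
the subsystems of rank two with four positive roots. All other Cartan entries
may be arbitrary real numbers. We do not prove Gr\"unbaum's conjecture in full,
and we do not compute the bounds, see Remark~\ref{re:limits}.

The starting point is the convex polygon around a vertex of large multiplicity,
which also plays a central role in \cite{C21,PT}. If only linearly many lines
pass near this polygon, then a long part of it is circumscribed about a conic
(Proposition~\ref{pr:run}). We follow the tangents of the conic until they meet
other lines. These lines bound a second convex polygon, and near that one the
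number of lines cannot be linear (Proposition~\ref{pr:second}). On the other
hand, linear growth holds on average along any line of the plane. The passage
from Euler's formula to cubic curves is due to Green and Tao \cite{GT}, the
averaging follows Clarkson and Shor \cite{CS}, and Lemma~\ref{le:sidon} is a
variant of Jarn\'ik's argument for lattice points on convex curves \cite{Jar}.

The paper is organized as follows. Section~\ref{se:chains} contains the
counting arguments for convex polygons in a simplicial arrangement. In
Section~\ref{se:obst} they are applied twice to a vertex of large multiplicity.
The three theorems are stated and proved in Section~\ref{se:main}.

\section{Simplicial arrangements and convex chains}\label{se:chains}

Let $\cA$ be a set of $n$ lines in the real projective plane, not all through
one point. A \textit{vertex} is a point $z$ lying on $m(z)\ge2$ of the lines,
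and $t_j$ is the number of vertices of multiplicity $m(z)=j$. The vertices cut
the lines into \textit{edges}. The \textit{cells} of a subset of $\cA$ are the
components of the complement of its union, and the cells of $\cA$ are the
\textit{chambers}. A \textit{near-pencil} has all lines but one through a
point. An arrangement is \textit{regular} if it is projectively equivalent to
the sides and symmetry axes of a regular polygon, to which the line at infinity
may be added when the number of sides is even. This property depends only on
the combinatorics of the arrangement \cite{PT}. A simplicial arrangement which
is neither a near-pencil nor regular is \textit{sporadic}.

From now on $\cA$ is simplicial and not a near-pencil. By Euler's formula it
has $2(\sum_j t_j-1)$ chambers, and
\begin{equation}\label{eq:mel}
 t_2=3+\sum_{j\ge4}(j-3)t_j .
\end{equation}
We use two elementary facts, see \cite[Section~2]{PT}. First, no edge joins two
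double points. Second, let $X$ be a vertex of multiplicity $m$. Its
\textit{star}, the union of the closed chambers containing $X$, is a convex
polygon with at least $m$ and at most $2m$ sides. Only the lines of $\cA$
through $X$ meet its interior, and one of them passes through each corner. We
also need the main result of \cite{PT}.

\begin{theor}[Panov and Tahar]\label{th:PT}
For every $C$, the sporadic arrangements with $t_2\le Cn$ have a bounded
number of lines.
\end{theor}

We say that some lines \textit{lie on a cubic} if the dual points do. We write
$x_+=\max(x,0)$, and the constants in $O(\cdot)$ depend only on the indicated
subscripts.

\begin{defin}
Let $K$ be a compact convex polygon in an affine chart with coordinates $(x,y)$,
with sides on lines of $\cA$. Assume that no line of $\cA$ is parallel to the
$y$-axis, and regard lines as affine functions of $x$. Let $f$ be the convex
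function whose graph is the lower boundary of $K$. A line of $\cA$ is
\textit{inner} if it meets the interior of $K$, and \textit{lower} if it is at
most $f$ on the domain of $f$.

A \textit{chain} of length $M$ on $K$ consists of points $p_i=(x_i,f(x_i))$ with
$x_0<\dots<x_M$ in the interior of the domain of $f$, and of lower lines
$\ell_0,\dots,\ell_M$, such that $p_j\in\ell_i$ if and only if $i=j$.
\end{defin}

Fix a chain. The slopes $s_i$ of the $\ell_i$ increase strictly. For $i<j$ the
point $c_{ij}=\ell_i\cap\ell_j$ has abscissa strictly between $x_i$ and $x_j$.
In particular, no three of the $\ell_i$ are concurrent. Let $N(i,j)$ be the set
of lower lines with slope in $(s_i,s_j)$ which pass strictly above $c_{ij}$, and
let
\[
 U(i,j)=\{(x,y)\mid x_i<x<x_j,\ \max(\ell_i(x),\ell_j(x))<y<f(x)\}.
\]
For $j\ge i+2$ the closure of $U(i,j)$ is a disc and a union of closed chambers.
Every line meets $U(i,j)$ in at most two segments. We define $w(i,j)$ as
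$\#N(i,j)$ plus the number of pairs consisting of an inner line and a point of
that line on the graph of $f$ over $[x_i,x_j)$.

\begin{lemma}\label{le:cap}
Let $i<j$.

(1) We have $\ell_t\in N(i,j)$ for $i<t<j$, and $N(i,j)\subset N(i',j')$ for
$i'\le i<j\le j'$. Hence $w(i,j)\ge j-i-1$ and $w(i,t)+w(t,j)\le w(i,j)$.

(2) If a line of $\cA$ is not inner and contains a point with $x_i<x<x_j$ and
$\max(\ell_i(x),\ell_j(x))<y\le f(x)$, then it belongs to $N(i,j)$.

(3) At most $w(i,j)$ lines of $\cA$ meet $U(i,j)$.
\end{lemma}

\begin{proof}
A line with slope in $(s_i,s_j)$ passes strictly above $c_{ij}$ if and only if
one of its points is strictly above both $\ell_i$ and $\ell_j$. This gives (1).
The line in (2) is lower. It is thus at most $\ell_i$ at $x_i$ and at most
$\ell_j$ at $x_j$, so its slope lies in $(s_i,s_j)$. For (3), consider a line
which meets $U(i,j)$ but not the graph of $f$ over $(x_i,x_j)$. The same
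argument shows that its slope lies in $(s_i,s_j)$. Then it is at most $\ell_i$
for $x\le x_i$ and at most $\ell_j$ for $x\ge x_j$, so it is not inner.
\end{proof}

The next lemma finds a part of the chain below which three lower lines rarely
meet.

\begin{lemma}\label{le:density}
For $C\ge1$ and $\ve>0$ there is $c>0$ with the following property. For every
chain of length $M\ge1/c$ with $w(0,M)\le CM$ there are $i<j$ such that
$W=j-i\ge cM$ and the following hold.

(1) $w(i,j)\le 2CW$.

(2) $\sum_z(\mu(z)-2)_+\le\ve W^2$, where $\mu(z)$ is the number of lines of
$N(i,j)$ through the vertex $z$.

(3) All but $\ve W$ lines of $N(i,j)$ meet all but $\ve W$ of the lines
$\ell_t$, $i<t<j$, in distinct points of $U(i,j)$, in the order of the indices.
\end{lemma}

\begin{proof}
Let $q$ be an integer which is large in terms of $C$ and $\ve$, let
$\eta=q^{-2}$, and choose $d$ with $4C(1-\eta)^d<1$. Shorten the chain, by at
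most one half, so that its length is divisible by $2q^{d+1}$. Call
$w(i,j)/(j-i)$ the density of $[i,j]$. We start with the whole chain, whose
density is at most $2C$. Divide the current interval into $q$ equal parts. If
the density of some part is less than $1-\eta$ times the current density, pass
to that part. Intervals of length at least two have density at least $1/2$, so
the process stops after fewer than $d$ steps, at an interval $[i,j]$ satisfying
(1).

Put $w=w(i,j)$. Each part $[u,v]$ of $[i,j]$ has $w(u,v)\ge(1-\eta)w/q$, and
therefore $w(u,v)\le2w/q$. Call a line of $N(i,j)$ \textit{new} if it belongs to
$N(u,v)$ for no part $[u,v]$. There are at most $\eta w$ new lines. Divide
$N(i,j)$ into classes according to the slope intervals $[s_u,s_v)$. Each class
has at most $3w/q$ elements.

Let $\ell\in N(u,v)$. Each point of $\ell$ is strictly above $\ell_u$ or
strictly above $\ell_v$. A lower line of slope at most $s_u$ is weakly below
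both $\ell_u$ and $\ell_v$ to the right of $c_{uv}$, and a lower line of slope
at least $s_v$ is weakly below both to the left of $c_{uv}$. So two such lines
cannot meet on $\ell$. Order the lines of $N(i,j)$ through a vertex by slope. We
have shown that each of them, except the first and the last, is new or has a
neighbor in its own class. Hence the sum in (2) is at most
$\eta w^2+3w^2/q$.

Finally let $\ell\in N(u,v)$ and $v<t<j$. The line $\ell$ is above $\ell_t$ at
the abscissa of $c_{uv}$ and below it at $x_t$, so $z_t=\ell\cap\ell_t$ lies in
between. There $\ell$ is above $\ell_i$, and $\ell_t$ is above $\ell_{t'}$ for
all $t'>t$. Moreover $z_t$ is strictly below $\ell_v$, because $\ell<\ell_v$ for
$x>x_v$ and $\ell_t<\ell_v$ for $x\le x_v$. Thus $z_t\in U(i,j)$, and $z_t$
moves to the right as $t$ increases. The indices $t<u$ are treated
symmetrically. This proves (3).
\end{proof}

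Let $U=U(i,j)$ with $j\ge i+2$, let $w=w(i,j)$, and let $r\ge4$ be an integer.
Let $D$ be a set of vertices in $U$ containing all those which are not triple
points. We call a vertex \textit{flat} if all vertices at a distance of at most
$2r$ edges from it lie in $U\setminus D$.

\begin{lemma}\label{le:flat}
(1) The number of double points in $U$ is at most
\[ 2w+3+\sum_{z\in U}(m(z)-3)_+ .\]

(2) The multiplicities of the vertices in $U$ which are not flat have sum
$O_r(w+\sum_{z\in D}m(z))$.

(3) If $z$ is flat, then the lines through the vertices at distance at most $r$
from $z$ lie on a cubic.

(4) Mark some of the vertices in $U$ on a line of $\cA$. All but $O(w/r+1)$ of
them are followed, within $r$ edges, by six further marked vertices.
\end{lemma}

\begin{proof}
(1) Euler's formula for the triangulated disc $\overline U$ reads
\[
 \sum_{z\in U}(6-2m(z))=6+\sum_{z\in\partial U}(\deg z-4),
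\]
where degrees are taken in $\overline U$. By Lemma~\ref{le:cap}(3) the edges in
$U$ have at most $4w$ ends on $\partial U$, so the last sum is at most $4w$.

(2) A vertex of $U\setminus D$ which is not flat is joined to $D\cup\partial U$
by a path of length at most $2r$ through triple points of $U$. Count these paths
by their last edge.

(3) This is the argument of \cite[Section~4]{GT}. Develop the neighborhood of
$z$ onto the triangular lattice. We obtain lines $A_\alpha,B_\beta,C_\gamma$ of
$\cA$, with indices of absolute value at most $r$, which are concurrent whenever
$\alpha+\beta+\gamma=0$. Straight paths in $U$ are injective. Hence lines of one
family are distinct, since they cross a common transversal in distinct vertices.
Lines of different families are distinct, since they cross at a triple point.

Let $\alpha+\beta+\gamma=0$ with $|\alpha|,|\beta|,|\gamma|<r$, and consider the
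nine lines whose indices differ from $\alpha,\beta,\gamma$, respectively, by at
most one. The six neighbors of the corresponding vertex form two alternating
triples, and the nine lines are the lines joining one triple to the other. By
the theorem of Chasles, a cubic containing eight of them contains the ninth.
Choose a cubic containing $A_{-1},A_0,A_1,A_2$, $B_{-1},B_0,B_1$, $C_{-1},C_0$.
It then contains $C_1,C_{-2},B_{-2},C_2,B_2,A_{-2}$, in this order. If it
contains all lines with indices in $[-t,t]$, where $2\le t<r$, then the triple
$(t,-1,1-t)$ gives $A_{t+1}$. By symmetry and induction it contains all the
lines.

(4) The line has at most $w$ vertices in $U$, lying on at most two segments. So
the distances from the marked vertices to their sixth successors on the same
segment have sum at most $6w$.
\end{proof}

It remains to find chains to which Lemma~\ref{le:density} applies.

\begin{defin}
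Let $C,k$ be positive integers. A connected set $Z$ is
\textit{$(C,k)$-confined} if there are at most $C$ lines of $\cA$, none of them
meeting $Z$, such that their cell containing $Z$ is met by at most $Ck$ lines of
$\cA$.
\end{defin}

\begin{lemma}\label{le:conf}
Consider a chain of length $M\ge C+1$ on a polygon $K$ whose interior is
$(C,k)$-confined. Then there are $i<j$ with $j-i=\lfloor M/(C+1)\rfloor$ and
$w(i,j)\le2Ck$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the confining cell. Take $C+1$ consecutive intervals of the
given length. For one of them, $N(i,j)$ contains none of the confining lines.
By Lemma~\ref{le:cap}(2), no confining line meets the vertical segment which
starts strictly above $c_{ij}$ and ends in the interior of $K$. This segment
therefore lies in $\Omega$, and all lines of $N(i,j)$ meet $\Omega$. So do the
inner lines, and each of them has at most two points on the graph of $f$.
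\end{proof}

We use the zone theorem \cite{CGL,EOS} in the following form. There is an
absolute constant $\kappa$ such that, for every finite set $S$ of lines and
every line $H\notin S$, the cells of $S$ meeting $H$ have at most $\kappa\#S$
sides in total. The projective statement follows from the affine one, applied to
$H$ and to a generic line at infinity.

\begin{lemma}\label{le:zone}
For all $\ve,C_0>0$ there is $C$ with the following property. Let $k\ge2$, and
let $X_1,\dots,X_N$ be distinct vertices of multiplicity at least $k$ on a line
$H$ of the plane, where $N\ge\ve n/k$. Let $Z_s\ni X_s$ be connected sets, each
met by at most $C_0k$ lines of $\cA$. Then some $Z_s$ is $(C,k)$-confined.
\end{lemma}

\begin{proof}
Form a random set $S$ by choosing each line of $\cA\setminus\{H\}$ independently
with probability $1/k$. Call the cells of $S$ meeting $H$ \textit{zone cells}.
Their expected total number of sides is at most $\kappa n/k$. If a line
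$\ell\ne H$ crosses $b$ zone cells of $S\setminus\{\ell\}$, then it carries at
least $b$ sides of zone cells of $S\cup\{\ell\}$. The number $b$ is independent
of the event $\ell\in S$. Summing over $\ell$, we see that the expected number
of pairs of a zone cell and a line of $\cA\setminus\{H\}$ crossing it is at most
$\kappa n$. Hence, for $C\ge2$, the expected number of zone cells which have
more than $C$ sides or are met by more than $Ck$ lines is at most
$3\kappa n/(Ck)$.

With probability at least $4^{-C_0}$, no line of $S$ meets $Z_s$. If the cell of
$X_s$ contains more than $2j$ of the given vertices, then it contains the $j$
next ones in one of the two directions along $H$. This has probability at most
$2(1-1/k)^{j(k-1)}\le2^{1-j}$. Fix $j$ with $2^{1-j}\le4^{-C_0}/2$. Call $s$
successful if $Z_s$ lies in a cell of $S$ containing at most $2j$ of the given
vertices. The expected number of successful indices is at least
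$4^{-C_0}\ve n/(2k)$. For large $C$ this exceeds $2j\cdot3\kappa n/(Ck)$. So for
some $S$, some $Z_s$ lies in a cell with at most $C$ sides which is met by at
most $Ck$ lines.
\end{proof}

\section{Obstructions for vertices of large multiplicity}\label{se:obst}

In this section $\cA$ is sporadic and $X$ is a vertex of multiplicity $m$. Lines
through $X$ are called \textit{radial}. We number the lines $\ell_i$ carrying
the sides of the star of $X$ in cyclic order, and put
$v_i=\ell_i\cap\ell_{i+1}$. Consecutive sides on the lower boundary of the star,
with their midpoints, form a chain. Its inner lines are the radial lines of
$\cA$.

\begin{lemma}\label{le:conic}
For $C\ge1$ and $\delta>0$ there is $c>0$ with the following property. If such a
chain has length $M\ge1/c$ and $w(0,M)\le CM$, then there are $i<j$ and a smooth
conic $\Gamma$ such that $W=j-i\ge cM$, $w(i,j)\le2CW$, and all but $\delta W$
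lines of $N(i,j)$ are tangent to $\Gamma$.
\end{lemma}

\begin{proof}
We choose $r$ large in terms of $C,\delta$, then $\ve$ small in terms of
$C,\delta,r$, and take $[i,j]$ from Lemma~\ref{le:density}. We may assume that
$W\ge1/\ve$. Let $D$ be the set of vertices in $U=U(i,j)$ which do not lie on
exactly two lower lines and one radial line of $\cA$. For $z\in U$ we have
$m(z)\le\mu(z)+1$, and each element of $D$ is a double point or has
$\mu(z)\ge3$. By Lemmas~\ref{le:density}(2) and \ref{le:flat}(1),(2), the
vertices in $U$ which are not flat have total multiplicity $O_{C,r}(\ve W^2)$.

Consider the pairs $(\ell,t)$ with $\ell\in N(i,j)$ and $i<t<j-4$. Call a pair
good if $\ell\cap\ell_t$ is a flat vertex and $\ell$ meets
$\ell_{t+1},\dots,\ell_{t+4}$ within $r$ edges of it. Each vertex lies on at
most two lines of the chain. By Lemmas~\ref{le:density}(3) and
\ref{le:flat}(4), the number of pairs which are not good is
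\[ O_C(W^2/r)+O_{C,r}(\ve W^2). \]
So there is $t$ such that $(\ell,t)$ is good for all but $\delta W$ lines
$\ell$.

For a good pair, Lemma~\ref{le:flat}(3) gives a cubic containing
$\ell,\ell_t,\dots,\ell_{t+4}$ and at least four radial lines. By B\'ezout's
theorem it contains the pencil of all radial lines. So the points dual to
$\ell,\ell_t,\dots,\ell_{t+4}$ lie on a conic. Since no three of
$\ell_t,\dots,\ell_{t+4}$ are concurrent, this conic is smooth and does not
depend on $\ell$. Let $\Gamma$ be its dual.
\end{proof}

Now fix a smooth real conic $\Gamma$. Call a line of $\cA$ \textit{foreign} if
it is neither radial nor tangent to $\Gamma$. A point other than $X$ lies on at
most three lines of $\cA$ which are not foreign. By the \textit{polar} we mean
the polar line of $X$ with respect to $\Gamma$. If no line except possibly the
polar is foreign, then \eqref{eq:mel} gives $t_2\le2n+3$, and $n$ is bounded by
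Theorem~\ref{th:PT}. We assume that $m$ exceeds this bound, so that
\begin{equation}\label{eq:foreign}
 \text{there is a foreign line different from the polar.}
\end{equation}

We recall the group law for a conic and a point, compare
\cite[Section~7]{GT}. A line $F$ which is not tangent to $\Gamma$ defines a
projective involution $\iota_F$ of $\Gamma$: the tangents at $a$ and
$\iota_F(a)$ meet on $F$. The radial tangents touch $\Gamma$ in two complex
conjugate points, in two real points, or in $X$ alone. Accordingly, let $G$ be
the circle group, the multiplicative group, or the additive group of projective
transformations of $\Gamma$ fixing these points. Each nontrivial element of $G$
has exactly these fixed points, and $G$ acts simply transitively on the
remaining real points of $\Gamma$. We identify the latter with $G$, written
additively. The involutions of the radial lines which are not tangent are the
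maps $a\mapsto s-a$ with $s\in G$. We call $s$ the \textit{label} of the radial
line.

\begin{lemma}\label{le:sidon}
Let $u\in G$ be such that $0,u,\dots,(h-1)u$ are distinct and in cyclic order on
$\Gamma$. Let $F$ be a foreign line other than the polar, and let $a,b\in G$.
Then $\iota_F(a+\alpha u)=b+\beta u$ has $O(h^{2/3})$ solutions with
$\alpha,\beta\in\{0,\dots,h-1\}$.
\end{lemma}

\begin{proof}
Order the solutions by $\alpha$. Translations and $\iota_F$ preserve or reverse
the cyclic order. Hence the differences $(\Delta\alpha,\Delta\beta)$ of
consecutive solutions satisfy $\sum\Delta\alpha\le h$ and
$\sum|\Delta\beta|\le2h$. All but $O(h^{2/3})$ of them have both entries at most
$h^{1/3}$ in absolute value. It thus suffices to show that no difference occurs
three times.

Otherwise the projective transformations $x\mapsto\iota_F(x+\Delta\alpha\,u)$
and $x\mapsto\iota_F(x)+\Delta\beta\,u$ agree in three points and are equal.
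Then $\iota_F$ conjugates a nontrivial element of $G$ into $G$, so it permutes
the fixed points of $G$. If it exchanges two fixed points, or if there is only
one, then $F$ is radial. If it fixes two of them, then $F$ is the polar. Both
cases are excluded.
\end{proof}

The lines $\ell_i,\ell_{i+1}$ divide the projective plane into two digons. Let
$L_i$ be the one which does not contain the star. We traverse $L_i$ starting at
$v_i$, at the end which is adjacent to the side on $\ell_{i+1}$. Let $\rho_i$ be
the \textit{ray} which continues the side on $\ell_i$ beyond $v_i$, up to and
including its first point $e_i$ on a foreign line.

\begin{defin}
An index $i$ is \textit{clean} if the following hold.
\begin{itemize}
\item The lines $\ell_{i-4},\dots,\ell_{i+4}$ are tangent to $\Gamma$, say at
 $a_{i-4},\dots,a_{i+4}$, and no radial line touches $\Gamma$ on the arc through
 these points.
\item No foreign line meets the closed triangle which $\ell_{i+4}$ cuts off from
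 the beginning of $L_i$. The same holds for the reversed numbering of the sides,
 with $\ell_{i-1},\ell_{i-4}$ in place of $\ell_{i+1},\ell_{i+4}$.
\end{itemize}
A \textit{run} is an interval of at least two clean indices.
\end{defin}

In an arrangement of tangents to $\Gamma$, only the cell containing the interior
of $\Gamma$ can have more than four sides. For a clean index the star therefore
lies in this cell of $\ell_{i-4},\dots,\ell_{i+4}$, and the $a_j$ are in cyclic
order. A tangent at a point between two consecutive $a_j$ cuts off a corner of
the star and is not radial. Hence it does not belong to $\cA$.

\begin{lemma}\label{le:ladder}
Let $I$ be a run. There are $a,u\in G$ with $a_i=a+iu$ for $i\in I$. For
$j\in\ZZ$ let $\tau_j$ be the tangent at $a+ju$, and let $\sigma_j$ be the
radial line with label $2a+ju$. If $i,i+1\in I$, then the following hold.

(1) Each radial line of $\cA$ meeting the side on $\ell_{i+1}$ is one of
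$\sigma_{2i+1},\sigma_{2i+2},\sigma_{2i+3}$.

(2) For some $k\in\{i,i+1\}$ there is an integer $J(k)$ with
$k<J(k)\le k+m+3$ and the following properties. The vertices on
$\rho_k\setminus\{e_k\}$ are the distinct points $\tau_k\cap\tau_j$ with
$k<j<J(k)$. These $\tau_j$ belong to $\cA$. The tangents through $e_k$ are
$\tau_k$ and $\tau_{J(k)}$.
\end{lemma}

We call a ray $\rho_k$ as in (2) \textit{periodic}.

\begin{proof}
Let $i$ be clean. A \textit{rung} is an edge which crosses $L_i$ from $\ell_i$
to $\ell_{i+1}$. No line through $v_i$ enters $L_i$. So the first chamber in
$L_i$ is bounded by a rung, and this rung is not on a foreign line.

Suppose that we have reached a rung neither of whose endpoints lies on a foreign
line. Through each endpoint there is, besides the boundary line of $L_i$ and the
line of the rung, at most one more line of $\cA$. It is radial if the rung is
tangent, and tangent if the rung is radial. Consider the two other sides of the
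next chamber.

They cannot both enter the interior of $L_i$. Indeed, radial lines do not meet
there. Also, every interior point of $L_i$ lies on a tangent at a point between
$a_i$ and $a_{i+1}$, and hence on at most one tangent of $\cA$. Nor can both
sides lie on the boundary of $L_i$. In that case the chambers considered so far
would fill $L_i$, and no foreign line would meet it, contrary to
\eqref{eq:foreign}.

So the next chamber ends in a rung of the other type, which shares an endpoint
with the previous rung. The shared endpoints lie alternately on $\ell_i$ and
$\ell_{i+1}$, since three rungs would give four lines through a point. We stop
at the first rung with an endpoint on a foreign line. This endpoint is $e_i$ or
$e_{i+1}$.

The tangents meet $\ell_i$ in the cyclic order of their points of contact. So
the first three tangent rungs lie on $\ell_{i+2},\ell_{i+3},\ell_{i+4}$. The
first of them is followed by the radial line through $v_{i+1}$. By the
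alternation, the rung on the tangent at $b$ is always followed by the radial
line with label $a_{i+1}+b$, and the second tangent through the endpoint of that
rung on $\ell_i$ touches at $b+u_i$, where $u_i=a_{i+1}-a_i$. In particular
$u_{i+2}=u_{i+3}=u_i$. If $i+1$ is clean too, then also $u_{i+3}=u_{i+1}$. Thus
all these differences have a common value $u$. The rungs of $L_i$ lie on
\[
 (\sigma_{2i+2},)\ \tau_{i+2},\ \sigma_{2i+3},\ \tau_{i+3},\ \sigma_{2i+4},\ \dots,
\]
where the first one may be absent. This proves (1). It also proves (2) for the
ray which ends at the last rung. The bound for $J(k)$ holds because the vertices
$\tau_k\cap\tau_j$ with $k+3\le j<J(k)$ lie on distinct radial lines of $\cA$.
\end{proof}

Let $K$ be the closure of the cell of the foreign lines which contains $X$. We
lift it to the sphere, where it is convex and lies in a hemisphere. The rays of
the clean indices run inside $K$ from the star to $\partial K$.

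These rays are pairwise disjoint. To see this, let $z,-z$ be the vertices of the
spherical digon which is bounded by $\ell_i,\ell_{i'}$ and contains the star.
The continuation of one side reaches $z$ first, and that of the other reaches
$-z$ first. A ray cannot contain both points, since it stops at $\partial K$.

Joining each $v_i$ to $X$, we obtain arcs which divide $K$ into sectors. In
particular, the points $e_i$ occur on $\partial K$ in the cyclic order of their
indices. In what follows, conditions on the polar are void if the polar is not
a foreign line of $\cA$.

\begin{lemma}\label{le:exits}
For every $\Lambda\ge1$ there is an integer $g$ with the following property.
Suppose that we are given $h\ge8$ disjoint runs of $g$ indices each. Assume that
none of their rays ends on the polar, and that their periodic rays are met by at
most $\Lambda gh$ tangents of $\cA$ altogether. Then $K$ is a compact polygon in
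an affine chart. Moreover, there are at least $h/4-1$ endpoints $p_s$ of
periodic rays, and foreign lines $F_s$, such that $p_s\in F_{s'}$ if and only if
$s=s'$.
\end{lemma}

\begin{proof}
Let $\rho_k,\rho_{k'}$ with $k<k'$ be periodic rays of one of the runs. Let $j$
lie strictly between $J(k)$ and $J(k')$. With at most $2g+2$ exceptions, the
line $\tau_j\in\cA$ crosses one of the two rays in an interior point and misses
the other. The exceptions are $j\le k'+1$ and the cases in which $\tau_j$ is one
of $\tau_k,\dots,\tau_{k'}$. As $\tau_j$ misses the interior of the star, it
leaves the sector between the two rays through the arc of $\partial K$ from
$e_k$ to $e_{k'}$. Each of these lines crosses $\partial K$ only twice, and the
arcs of different runs are disjoint. So for at least half of the runs, the
values $J(k)$ lie in an interval of length $O(\Lambda g)$.

Such a run has at least $(g-1)/2$ periodic rays. By Lemma~\ref{le:sidon} with
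$g$ in place of $h$, a foreign line contains only $O(\Lambda g^{2/3})$ of their
endpoints. For large $g$ it therefore cannot contain all of them. We call these
runs \textit{bent}.

There are at least four bent runs. If the foreign lines were concurrent, then
$\partial K$ would consist of at most two arcs on foreign lines, and at most two
runs would be bent. So $K$ is a compact polygon in an affine chart, and each
foreign line meets $\partial K$ in a connected set. Discard at most one bent run
to make their number even, and select every second one. From each selected run
take the endpoint $p_s$ of a periodic ray, and a foreign line $F_s$ through it.
Both arcs of $\partial K$ between two of these points contain the endpoints of a
whole bent run. Hence $F_s$ contains no other $p_{s'}$.
\end{proof}

The first application of this lemma removes the exceptional lines in
Lemma~\ref{le:conic}.

\begin{propo}\label{pr:run}
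For every $C$ there are $c>0$ and $m_0$ such that the following holds. If
$m\ge m_0$ and $\{X\}$ is $(C,m)$-confined, then for some conic $\Gamma$ there
is a run of at least $cm$ indices.
\end{propo}

\begin{proof}
The interior of the star is $(C,m)$-confined as well. In a suitable chart, at
least $m/2$ sides lie on its lower boundary. By Lemma~\ref{le:conf} we get a
chain of consecutive sides with $w(0,M)\le C_1M$ and $M\ge m/C_1$, where $C_1$
depends only on $C$.

Take $g$ from Lemma~\ref{le:exits} for $\Lambda=20C_1$, and apply
Lemma~\ref{le:conic} with $\delta=1/(1000g)$. Replacing the resulting interval
by one of its halves, we obtain $[i,j]$ with the following properties. Its
length $W$ is at least a constant multiple of $m$, we have $w(i,j)\le5C_1W$, and
$N(i,j)$ contains at most $3\delta W$ foreign lines, none of which is the polar.

Let $i+5\le t\le j-5$, and suppose that $N(t-5,t+5)$ contains no foreign line.
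By Lemma~\ref{le:cap}(1),(2), the index $t$ is then clean, unless a radial line
touches $\Gamma$ on the relevant arc. The latter affects at most two groups of
nine consecutive indices. Each line belongs to $N(t-5,t+5)$ for at most ten
values of $t$. So for large $m$ the first third of $[i,j]$ contains
$h\ge W/(4g)$ disjoint runs of $g$ indices.

Assume that each of their periodic rays $\rho_k$ ends at or before
$c_{k,j-1}$. By Lemma~\ref{le:cap}(2), all lines of $\cA$ meeting these rays are
radial or belong to $N(i,j)$. In particular, none of these rays ends on the
polar, and this is all that the proof of Lemma~\ref{le:exits} uses about the
polar. They are met by at most $5C_1W\le\Lambda gh$ tangents. So
Lemma~\ref{le:exits} gives at least $W/(16g)-1>3\delta W$ foreign lines in
$N(i,j)$, a contradiction.

Hence some ray $\rho_k$ with $k\le i+W/3$ passes beyond $c_{k,j-1}$. Every line
of $N(k,j-1)$ meets $\rho_k$ before this point, so $N(k,j-1)$ contains no
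foreign line. By the criterion above, all indices in $[k+5,j-6]$ are clean,
except for at most two groups of nine. This gives a run of at least $W/6$
indices.
\end{proof}

The second application produces a new chain, to which we apply
Lemma~\ref{le:density} once more.

\begin{propo}\label{pr:second}
For all $c>0$ and $C$ there is $m_1$ such that the following holds. Assume that
$m\ge m_1$ and that for some conic $\Gamma$ there is a run of at least $cm$
indices. Then there is a connected set $Z\ni X$ which is met by at most $5m$
lines of $\cA$ and is not $(C,m)$-confined.
\end{propo}

\begin{proof}
\textit{Step 1: the set $Z$.} Each side in the run has two rays, one for each
numbering of the sides. If both end on the polar, then $\ell_i$ meets foreign
lines only in its point on the polar. The line in \eqref{eq:foreign} then passes
through this point, so this happens for at most two indices. Hence, after
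reversing the numbering if necessary, all but at most one half of the rays, up
to one exception, do not end on the polar. The polar meets $\partial K$ in an
arc or in two antipodal points, and the $e_i$ are in cyclic order. So there is a
run $I=[i_0,i_1]$ with $cm/7\le\#I\le2m$ none of whose rays ends on the polar.

Let $Z$ be the union of the segment from $X$ to $v_{i_0}$, the boundary arc of
the star from $v_{i_0}$ to $v_{i_1}$, and the periodic rays of $I$ without their
endpoints. Let $\cB$ be the set of lines of $\cA$ meeting $Z\setminus\{X\}$. By
Lemma~\ref{le:ladder},
\begin{equation}\label{eq:B}
 \cB\subset\{\tau_j\mid i_0\le j\le i_1+m+3\}\cup
 \{\sigma_j\mid 2i_0\le j\le2i_1+m+3\}.
\end{equation}
In particular, $Z$ is met by at most $5m$ lines. Assume that $Z$ is
$(C,m)$-confined. We derive a contradiction for large $m$.

\textit{Step 2: the second chain.} Divide $I$ into runs of $g$ indices, up to a
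remainder, and apply Lemma~\ref{le:exits} with $\Lambda$ depending only on $c$.
We obtain points $p_s$ and foreign lines $F_s$, whose number is at least a
constant multiple of $m$.

Let $K'\subset K$ be the closure of the cell of $\cA\setminus\cB$ containing
$Z\setminus\{X\}$. It contains $X$ and the points $p_s$, and $F_s$ supports it
at $p_s$. Its inner lines are the lines of $\cB$. Its interior is
$(C,m)$-confined, since no confining line of $Z$ belongs to $\cB$. In suitable
coordinates at least a third of the pairs $(p_s,F_s)$ form a chain on $K'$. From
now on we number them from left to right, and $N$, $U$, $w$ refer to this chain.
By Lemma~\ref{le:conf} we may assume that $w(0,M)\le C_1M$ and $M\ge m/C_1$,
where $C_1$ depends only on $c$ and $C$.

Choose $r$ large in terms of $C_1$, then $\ve$ small in terms of $C_1$ and $r$.
Take $[i,j]$ from Lemma~\ref{le:density} and put $U=U(i,j)$. The length $W=j-i$
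is at least a constant multiple of $m$.

\textit{Step 3: almost all vertices in $U$ are triple points.} We have
$X\notin U$, so a vertex $z\in U$ lies on at most three inner lines. Its other
lines belong to $N(i,j)$. If $z$ lies on at most one inner line, then
$m(z)-3\le\mu(z)-2$. Otherwise $m(z)-3\le\mu(z)$, and if $m(z)\ge4$, then $z$
lies on a foreign line $F\in N(i,j)$.

In this last case, \eqref{eq:B} shows that the two tangents through $z$ are
$\tau_\alpha,\tau_\beta$ with $\alpha,\beta$ in a fixed interval of length
$O(m)$. Apply Lemma~\ref{le:sidon} with $h=\#I$ to $O_c(1)$ pairs of
subintervals. It shows that $F$ contains $O_c(m^{2/3})$ such points, unless $F$
is the polar. The polar contains at most $2C_1W$ vertices of $U$. Hence for
large $m$
\[
 \sum_{z\in U}(m(z)-3)_+\le\ve W^2+O_{c,C_1}(Wm^{2/3})\le2\ve W^2 .
\]
Let $D$ be the set of vertices in $U$ which are not triple points. By
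Lemma~\ref{le:flat}(1),(2), only $O_r(\ve W^2)$ vertices in $U$ are not flat.

\textit{Step 4: a cubic with too many lines.} For $t$ in the middle third of
$[i,j]$, let $T_t$ be the tangent carrying the ray which ends at $p_t$. These
tangents are distinct inner lines. Beyond $p_t$ the line $T_t$ runs in $U$ until
it reaches $F_i$ or $F_j$. Suppose that it reaches $F_j$, at a point $z$, and
let $t<t'<j$. If $z$ were weakly above $F_{t'}$, then the segment from $p_t$ to
$z$ would pass above $p_{t'}$, which is impossible. As $p_t$ is strictly above
$F_{t'}$, the line $T_t$ crosses $F_{t'}$ in $U$. The case of $F_i$ is
symmetric.

We thus find at least $W/7$ tangents $T_t$ and at least $W/4$ lines $F_{t'}$
such that each of the former crosses each of the latter in $U$. A point lies on
at most two lines of either kind. Mark these crossings and apply
Lemma~\ref{le:flat}(4) along the lines of both kinds. For all but
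\[ O_{C_1}(W^2/r)+O_r(\ve W^2) \]
pairs $(t,t')$, the crossing is flat, and both seven of the tangents and three
of the lines $F_{t'}$ pass through vertices within $r$ edges of it. By the
choice of $r$ and $\ve$ there is such a pair.

By Lemma~\ref{le:flat}(3), these ten lines lie on a cubic. By B\'ezout's theorem
the cubic contains the conic dual to $\Gamma$. The three foreign lines are then
dual to points of the residual line, so they are concurrent. This is impossible
for three lines of a chain.
\end{proof}

\section{The finiteness theorems}\label{se:main}

We first combine the two propositions with Lemma~\ref{le:zone}.

\begin{theor}\label{th:line}
For every $\ve>0$ there is $k_0$ with the following property. Let $\cA$ be a
sporadic simplicial arrangement of $n$ lines, let $H$ be any line of the plane,
and let $k\ge k_0$ be an integer. Then $H$ contains fewer than $\ve n/k$
vertices of multiplicity at least $k$.
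\end{theor}

\begin{proof}
Assume the contrary, with $\ve\le1$ and $k$ large. The vertices on $H$ satisfy
$\sum(m(X)-1)\le n$. Hence at least $\ve n/(2k)$ of them have
$k\le m(X)\le3k/\ve$.

Apply Lemma~\ref{le:zone} to the sets $\{X\}$. For some $C$ depending only on
$\ve$, fewer than $\ve n/(4k)$ of these vertices fail to be $(C,k)$-confined. By
Proposition~\ref{pr:run}, each of the others has a run of at least $c\,m(X)$
indices, where $c$ depends only on $\ve$.

Let $C'$ be the constant of Lemma~\ref{le:zone} for $\ve/4$ and $C_0=15/\ve$.
For each of the remaining vertices, Proposition~\ref{pr:second} gives a
connected set $Z\ni X$ which is met by at most $15k/\ve$ lines and is not
$(C',m(X))$-confined. In particular it is not $(C',k)$-confined. There are at
least $\ve n/(4k)$ such vertices, which contradicts Lemma~\ref{le:zone}.
\end{proof}

Write the projective plane as $\mathbb P(V)$ with $V=\RR^3$. A \textit{system of
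forms} for $\cA$ is a set $R\subset V^*$ consisting of one defining linear form
for each line of $\cA$, together with its negative. The scaling of the forms is
arbitrary.

We need two further results. The theorem of Szemer\'edi and Trotter \cite{ST}
says that for $b\ge2$, only $O(N^2/b^3+N/b)$ lines contain at least $b$ of $N$
given points in the plane. The theorems of Balog and Szemer\'edi and of Freiman,
see \cite[Chapters~2 and~5]{TV}, give the following. Let $R,R'$ be subsets of a
real vector space with $\#R=2n$ and $\#R'\le n/\ve$. Suppose that
$\alpha+\beta\in R'$ for at least $\ve n^2$ pairs $(\alpha,\beta)\in R^2$. Then
at least $cn$ elements of $R$ lie in a progression
\begin{equation}\label{eq:Q}
 Q=\Bigl\{\sum_{i=1}^d n_i\gamma_i\Bigm| n_i\in\ZZ,\ |n_i|\le N_i\Bigr\},
 \qquad \prod_{i=1}^d(2N_i+1)\le Cn,
\end{equation}
with all $\gamma_i\ne0$. Here $c>0$, $C$ and the bound on $d$ depend only on
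$\ve$. The progression has been centered at $0$ by adding one generator.

\begin{theor}\label{th:add}
For every $\ve>0$ there is $n_0$ with the following property. Let $\cA$ be a
simplicial arrangement of $n\ge n_0$ lines with a system of forms $R$. Suppose
that there is a set $R'\subset V^*$ with at most $n/\ve$ elements such that
$\alpha+\beta\in R'$ for at least $\ve n^2$ pairs $(\alpha,\beta)\in R^2$. Then
$\cA$ is a near-pencil or regular.
\end{theor}

\begin{proof}
Assume that $\cA$ is sporadic and take $Q$ as in \eqref{eq:Q}. All constants in
this proof depend only on $\ve$, and $jQ$ denotes the $j$-fold sumset. Let $N_1$
be the largest of the $N_i$, and put
\[
 \gamma=\gamma_1,\qquad q=\#(2Q\cap\RR\gamma),\qquad n'=n/q .
\]
Then $q\ge N_1$ tends to infinity with $n$. Let $\pi\colon V^*\to V^*/\RR\gamma$
be the projection and $Y=\pi(Q)$. Each fiber of $\pi$ contains at most $q$
points of $Q$. Also $q\,\#(3Y)\le\#(5Q)$, so $\#(3Y)\le C_1n'$.

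Put $c_1=c/(2C_1)$. Call $y\in Y$ \textit{heavy} if its fiber contains at least
$c_1q$ elements of $R\cap Q$. There are at least $cn'/2$ heavy points. For large
$n$ the point $0$ is not heavy, since its fiber contains at most two elements of
$R$. The lines $E$ through $0$ in $V^*/\RR\gamma$ correspond bijectively to the
points of the projective line $H=\ker\gamma$. If $E$ contains $j\ge1$ heavy
points, then the corresponding point of $H$ is a vertex of multiplicity at least
$jc_1q/2$.

Let $b(E)=\#(E\cap2Y)$. A translate of $E$ contains at most $b(E)$ points of
$Y$. So there are at least $\#Y/b(E)$ translates $y+E$ with $y\in Y$, and each
of them contains at least $b(E)$ points of $3Y$. By the theorem of Szemer\'edi
and Trotter, for $b\ge2$ the number of lines $E$ with $b\le b(E)<2b$ is
$O_\ve(n'/b^2+1)$. These lines contain $O_\ve(n'/b+b)$ points of $Y$. Summing
over powers of two, we find a constant $b_0$ such that the lines with
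$b_0\le b(E)\le n'/b_0$ contain at most $cn'/4$ points of $Y$. Thus one of the
following two cases occurs.

In the first case, at least $cn'/8$ heavy points lie on lines with $b(E)<b_0$.
Then $H$ contains at least $cn/(8b_0q)$ vertices of multiplicity at least
$c_1q/2$. This contradicts Theorem~\ref{th:line} for large $n$.

In the second case, at least $cn'/8$ heavy points lie on lines with
$b(E)>n'/b_0$. These lines have $b(E)\ge2$ and meet only in $0$, so there are at
most $2C_1b_0$ of them. One of them gives a vertex whose multiplicity is at
least a constant multiple of $n$. This again contradicts Theorem~\ref{th:line}.
\end{proof}

We now turn to root systems. The chambers of $\cA$ lift to simplicial cones in
$V$. Given a system of forms $R$, the \textit{base} of such a cone consists of
the three elements of $R$ which vanish on its walls and are positive on it.

\begin{defin}
A system of forms $R$ is a \textit{real root system} if the following holds for
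every cone, with base $\{\alpha_1,\alpha_2,\alpha_3\}$, and every $i$. The cone
adjacent along $\ker\alpha_i$ has the base
\[
 \{\alpha_j-c_{ij}\alpha_i\mid j=1,2,3\}
\]
for some real numbers $c_{ij}$ with $c_{ii}=2$. The matrix $(c_{ij})$ is the
\textit{Cartan matrix} of the cone.
\end{defin}

The base changes between the cones form a reflection groupoid in the sense of
\cite{CH11}. If all $c_{ij}$ are integers, one obtains the finite root systems
of \cite{CH12}. The root system is irreducible if and only if $\cA$ is not a
near-pencil.

Let $\beta_1,\dots,\beta_{2m}$ be the roots vanishing at a vertex of
multiplicity $m$, in cyclic order, so that $\beta_{j+m}=-\beta_j$. By the
definition,
\begin{equation}\label{eq:frieze}
 \beta_{j-1}+\beta_{j+1}=\lambda_j\beta_j ,
\end{equation}
where $-\lambda_j$ is a Cartan entry. For $m=3$ these equations force
$\lambda_j=1$. For $m=4$ they force $\lambda_j\lambda_{j+1}=2$. In this case the
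subsystem is of type $B_2$, with an arbitrary ratio between the lengths of the
two classes of roots. We call the numbers $\lambda_j$ at the vertices of
multiplicity four the \textit{$B_2$-entries} of $R$.

\begin{theor}\label{th:roots}
For every $s$ there is $n_1$ such that every irreducible real root system of
rank three whose $B_2$-entries take at most $s$ different values has at most
$n_1$ positive roots.
\end{theor}

\begin{proof}
Let $R$ be such a root system, and assume that its arrangement $\cA$ has a large
number $n$ of lines.

Suppose first that $\cA$ is regular, with a polygon of $k\ge7$ sides. In
suitable coordinates the roots of the sides are
$\pm\nu_a(\cos\theta_a,\sin\theta_a,-1)$ with $\theta_a=2\pi a/k$ and $\nu_a>0$.
The roots of the axes have last coordinate $0$. Two sides $a,b$ which are not
parallel meet in a triple point on an axis. By \eqref{eq:frieze} we get
$\nu_a=\nu_b$, so all $\nu_a$ have a common value $\nu$. Further, the root of
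that axis has length $2\nu|\sin((\theta_a-\theta_b)/2)|$. For an axis through a
corner of the polygon this gives $\sin(\pi/k)=\sin(3\pi/k)$, which is false.

So $\cA$ is sporadic. By Beck's theorem \cite{Beck} there is an absolute
constant $c>0$ such that any $n$ lines have a vertex of multiplicity at least
$cn$ or have at least $cn^2$ vertices. Theorem~\ref{th:line} excludes the first
case.

Give each chamber the weight $1/m_1+1/m_2+1/m_3$, where the $m_i$ are the
multiplicities of its vertices. The total weight is $2\sum_jt_j$, which exceeds
the number of chambers. A chamber has at most one double point, so its weight is
at most $7/6$. Its weight is at most $9/10$ if it has no vertex of multiplicity
three or four. Therefore at least $3/8$ of the chambers have such a vertex, and
\[
 6t_3+8t_4\ge\tfrac34(cn^2-1).
\]
Each of these vertices gives a relation \eqref{eq:frieze}, and the coefficients
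take at most $s+1$ values. Hence there is $\lambda$ such that
$\alpha+\beta\in\lambda R$ for at least $\ve n^2$ pairs $(\alpha,\beta)\in R^2$,
where $\ve>0$ depends only on $s$. This contradicts Theorem~\ref{th:add}.
\end{proof}

For Weyl groupoids the $B_2$-entries are $1$ and $2$, so Theorem~\ref{th:roots}
contains the boundedness statements of \cite{CH12,C21} in rank three. It also
applies to the Coxeter group of type $H_3$, to all root systems with symmetric
Cartan matrices, whose $B_2$-entries equal $\sqrt2$, and to the root systems
whose off-diagonal Cartan entries are integral multiples of $2\cos(\pi/p)$, as
in \cite{CHJ}. In the last case the bound does not depend on $p$.

\begin{remar}\label{re:limits}
The hypothesis on the $B_2$-entries is needed only when $t_3=o(n^2)$, and we
have not been able to remove it. The constants in our proofs are far too large
to lead to a classification. Finally, the proof of Theorem~\ref{th:roots} shows
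that every large sporadic arrangement has quadratically many vertices of
multiplicity three or four. Each of them gives a linear relation between three
defining forms. By Theorem~\ref{th:add}, Gr\"unbaum's conjecture would follow if
the forms could always be scaled so that a positive proportion of these
relations have the same coefficients. We do not know whether this is possible
in the absence of a root system.
\end{remar}

\end{document}
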